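# Meta-Kernelization using Local Complementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meta-kernelization provides small kernels for entire families of problems. Its central structural parameter is the size of a modulator to a graph class of bounded width. The known theorems for this parameter assume sparse inputs, and it has remained unclear which property of the input class they really need.

We determine this property for every hereditary input class and every hereditary target class of bounded rank-width. It is the growth of one function, which counts neighborhoods after local complementations. We show (i) that this function is linear, almost linear or polynomial exactly when all Counting Monadic Second Order (CMSO) properties of the modulator can be preserved in a graph of such size, and that otherwise exponential size is necessary; (ii) that it is linear on every class excluding a vertex-minor, which yields linear kernels for all CMSO-definable problems on these dense classes; and (iii) that the kernels can be computed without knowing a modulator, even when the modulator consists of $k$ large sets of constant cut-rank and rank-width.

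## 1 Introduction

A kernelization shrinks each instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter. *Meta-kernelization* looks for theorems which supply small kernels for many problems at once. The first such theorems dealt with the solution size on graphs of bounded genus [3] and on graphs excluding a minor [15]. As observed by Gajarský et al. [16], they rest on a structural parameter: the size of a *modulator*, a vertex set whose deletion leaves a graph from a fixed target class $\mathcal H$.

For every problem definable in Monadic Second Order logic, linear kernels are known in two main settings. Kim et al. [22] treat targets of bounded treewidth on inputs excluding a topological minor. Gajarský et al. [16] treat targets of bounded treedepth on inputs of bounded expansion. Recent refinements of the first result [2, 29] keep its assumption on the input.

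Ganian, Slivovsky and Szeider [18] brought rank-width into the area by partitioning the input into modules of bounded rank-width. Eiben, Ganian and Szeider [13] allowed the modulator to consist of split-modules of bounded rank-width. With this parameter they obtained linear kernels for forests on inputs of bounded degree, and for bounded treedepth on inputs of bounded expansion. They also suggested replacing splits by cuts of constant rank, provided that such modulators can be approximated. In both of these applications the input is still sparse. Some restriction is necessary, because on general graphs the approach already fails for the vertex cover number.

This leaves a basic question: *for which input classes $\mathcal K$ and targets $\mathcal H$ does meta-kernelization work?* We answer it for all hereditary $\mathcal K$ and all hereditary $\mathcal H$ of bounded rank-width. The answer is given by the *local trace function* $\nu$. Roughly speaking, $\nu(k)$ is the number of different neighborhoods in a $k$-vertex set that can be produced by local complementations inside an induced subgraph from $\mathcal H$.

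Section 3 defines $\nu$ and shows that it is an unconditional lower bound for kernels which preserve the logical type of the modulator. The replacement technique behind the results above produces kernels of this kind. In Section 4 we show that $\nu$ is linear whenever $\mathcal K$ excludes a vertex-minor. These classes are the dense counterparts of minor-closed classes and include the circle graphs.

Section 5 contains the main structural work. We prove that a bound on $\nu$ suffices to partition the graph outside the modulator into few sets of constant cut-rank. In a sparse graph one separates the pieces of a decomposition by deleting their boundaries. A cut of small rank has no small boundary, so we separate the pieces by local complementations instead.

Our main result, Theorem 11, follows in Section 6. It characterizes the linear, almost linear and polynomial cases, and it provides kernels for the cut-rank relaxation proposed in [13] without approximating any modulator. As consequences, all CMSO-definable problems have linear kernels for every target of bounded rank-width on classes excluding a vertex-minor, and for every target of bounded shrub-depth on classes of bounded twin-width.

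## 2 Preliminaries

### 2.1 Graphs and Local Complementation

Graphs are finite and simple. A class is *hereditary* if it is closed under induced subgraphs. All linear algebra is over $\mathrm{GF}(2)$. We write $A$ for the adjacency matrix of the graph at hand and $A[P,Q]$ for its submatrices. The *trace* of $v$ on $Y$ is the row $\mathrm{tr}(v)=A[v,Y]$. The *$Y$-rank* of a set $K$ is the rank of $A[K,Y]$, and its *trace set* is $\{\mathrm{tr}(v):v\in K\}$. Two disjoint sets are *anticomplete* if no edge joins them. A $D$-degenerate graph on $n$ vertices has at most $n(D+1)^t$ nonempty cliques of size at most $t$.

*Local complementation* at $z$ adds $A_{xz}A_{zy}$ to $A_{xy}$ for all distinct $x,y$. *Pivoting* on an edge $uv$ means complementing at $u$, $v$ and $u$ again. It adds $A_{xu}A_{vy}+A_{xv}A_{uy}$ to $A_{xy}$ for distinct $x,y\notin\{u,v\}$. A *vertex-minor* is obtained by local complementations and vertex deletions.

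**Fact 1** (see [27]). *If $A[S,S]$ is nonsingular, then a sequence of pivots produces a matrix $A'$ with $A'[u,S]=A[u,S]A[S,S]^{-1}$ and $A'_{uv}=A_{uv}+A[u,S]A[S,S]^{-1}A[S,v]$ for all distinct $u,v\notin S$.*

### 2.2 Rank-Width

The *cut-rank* of $W\subseteq V(G)$ is the rank of $A[W,V(G)\setminus W]$. A *layout* of a family of disjoint vertex sets is a rooted binary tree whose leaves are these sets. Each node *displays* the union of the sets below it. The *width* of the layout is the largest cut-rank of a displayed set, measured in the subgraph induced by the whole family. The *rank-width* of $G$ is the least width of a layout of its single vertices.

**Fact 2** ([26, 21]). *Local complementation preserves all cut-ranks. For fixed $c$, a layout of width at most $c$ can be found in polynomial time if one exists.*

### 2.3 Kernels and Counting Monadic Second Order Logic

We measure a kernel by its number of vertices. A *bikernel* is a kernel whose output is an instance of a different problem.

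CMSO logic quantifies over vertices and vertex sets and can test the size of a set modulo a constant. For a sentence $\varphi$, the problem $\mathrm{MC}_\varphi$ asks whether $G\models\varphi$. The *$q$-type* of a graph, possibly with labels, a distinguished set or constants, is the set of its true sentences of quantifier rank and moduli at most $q$. Over a fixed signature there are finitely many $q$-types. If two graphs have the same $(q+1)$-type, then their subsets realize the same $q$-types.

If $W$ has cut-rank at most $t$, we label its vertices with at most $2^t$ labels according to their neighborhoods outside $W$. To *replace* $W$ by a graph $L$ with the same labels, we delete $W$, add $L$, and give each new vertex the outside neighborhood of its label. This does not increase the cut-rank of any set disjoint from $W$.

**Fact 3** ([7, 25]). *Let $G'$ arise from $G$ by replacing $W$ by $L$. Suppose that the labeled structures $(G[W],Z)$ and $(L,Z')$ have the same $q$-type. Then so do $(G,Z\cup Z_0)$ and $(G',Z'\cup Z_0)$ for every $Z_0\subseteq V(G)\setminus W$, even if the vertices outside $W$ are named by constants.*

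**Fact 4** ([8]). *For fixed $r$, having rank-width at most $r$ is CMSO-definable. Moreover, there is a CMSO formula $\theta(u,v,\bar Z)$ such that every graph obtained from a graph $G$ by local complementations has its adjacency relation defined by $\theta$ in $G$, for some choice of the sets $\bar Z$.*

**Fact 5** ([7, 25]). *On labeled graphs of bounded rank-width, a smallest or largest set satisfying a fixed CMSO formula can be found in polynomial time.*

## 3 Local Traces and Protrusions

Throughout, $\mathcal K$ and $\mathcal H$ are hereditary classes, and all graphs in $\mathcal H$ have rank-width at most $c\ge1$. A *modulator* of $G$ is a set $X$ with $G-X\in\mathcal H$.

**Definition 1.** Take $G\in\mathcal K$ and $F\subseteq V(G)$ with $G[F]\in\mathcal H$, and perform any local complementations at vertices of $F$. In the resulting graph, choose a set $Y$ of at most $k$ vertices and an independent set $I\subseteq F\setminus Y$. The *local trace function* $\nu(k)$ is the largest number of distinct traces that the vertices of $I$ can have on $Y$.

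Note that $Y$ may intersect $F$, and that $\nu(k)\le2^k$. Next we formalize what is achieved by replacements outside a modulator. This is a logical version of boundaried kernelization [1].

**Definition 2.** Let $\sigma_q(k)$ be the least number with the following property. For every $G\in\mathcal K$ and every modulator $X$ of size at most $k$, some graph containing $X$ and having at most $\sigma_q(k)$ vertices has the same $q$-type as $G$, where the vertices of $X$ are constants.

**Proposition 1.** *There is $q_0$ such that $\sigma_q(k)\ge\nu(k)$ for all $q\ge q_0$ and all $k$.*

*Proof.* Let $G,F,Y,I$ attain $\nu(k)$, and let $\mathcal T$ be the family of neighborhoods in $Y$ obtained. We may delete all vertices outside $F\cup Y$. By heredity, $G$ stays in $\mathcal K$ and $Y$ is a modulator. By Fact 4, $G$ satisfies
$$\exists\bar Z\ \bigwedge_{T\in\mathcal T}\exists u\ \Big(\bigwedge_{y\in T}\theta(u,y,\bar Z)\wedge\bigwedge_{y\in Y\setminus T}\neg\theta(u,y,\bar Z)\Big).$$
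The quantifier rank and moduli of this sentence are bounded by an absolute constant. Each of its models has at least $|\mathcal T|$ vertices. ∎

Our upper bounds use the dense analogue of the protrusions of [3].

**Definition 3.** An *$r$-protrusion* is a vertex set of cut-rank at most $r$ which induces a graph of rank-width at most $r$. For $r\ge1$, let $\mathrm{mod}_r(G)$ be the least number of $r$-protrusions whose union is a modulator. Let $\pi_r(G)$ be the least number of $r$-protrusions whose union is $V(G)$.

Single vertices and split-modules have cut-rank at most 1. Hence $\mathrm{mod}_r$ is at most the size of a smallest modulator, and at most the well-structure number $\mathit{wsn}_r^{\mathcal H}$ of [13]. Kernels for $\mathrm{mod}_r$ therefore apply to both of these parameters.

## 4 A Case Study: Excluding a Vertex-Minor

Before developing the general theory, we bound $\nu$ for an important family of dense classes. The tool is a growth rate theorem for matroids. Its use for counting neighborhoods in such classes is known from [9]; we give the short argument for the case we need.

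**Fact 6** ([19]). *For every $h$ there is $\lambda$ such that every simple binary matroid of rank $\rho$ with more than $\lambda\rho$ elements has the cycle matroid of $K_{h+1}$ as a minor.*

**Theorem 2.** *If the graphs in $\mathcal K$ exclude a fixed graph $J$ as a vertex-minor, then $\nu(k)=O(k)$ for every $\mathcal H$.*

*Proof.* Let $h=|V(J)|$ and take $\lambda$ from Fact 6. Local complementations do not create $J$ as a vertex-minor. It thus suffices to find $J$ in any graph where an independent set $I$ has more than $\lambda|Y|$ distinct nonzero traces on a set $Y$ disjoint from $I$.

By Fact 6, $I$ contains a set $C$, a set $B=\{b_1,\dots,b_h\}$ and vertices $u_{ij}$ for $i<j$ with two properties. The traces of $C\cup B$ are linearly independent, and $\mathrm{tr}(u_{ij})+\mathrm{tr}(b_i)+\mathrm{tr}(b_j)$ is spanned by the traces of $C$.

Choose $Y'\subseteq Y$ such that $A[C\cup B,Y']$ is square and nonsingular, and put $S=C\cup B\cup Y'$. Since $C\cup B$ is independent, $A[S,S]$ is nonsingular. The row $A[u_{ij},S]$ is the sum of the rows of $A[S,S]$ indexed by $b_i$, $b_j$ and some vertices of $C$.

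Apply Fact 1. Afterwards the vertices $u_{ij}$ are still pairwise non-adjacent, and the neighbors of $u_{ij}$ in $B$ are exactly $b_i$ and $b_j$. By complementing at suitable vertices $u_{ij}$ we can turn the graph on $B$ into $J$. ∎

## 5 Finding Protrusion Partitions

In this section we assume that $\nu(d)<2^d$ for some $d\ge1$. Constants may depend on $c$ and $d$. We fix $G\in\mathcal K$, a nonempty modulator $X$, and $F=V(G)\setminus X$. All local complementations take place at vertices of $F$. Let $\lambda(m)$ be the least integer $\lambda\ge2$ such that $\nu(j)\le\lambda j$ for all $1\le j\le m$.

### 5.1 Traces of Connected Sets

Consider a graph obtained from $G$ by local complementations, a nonempty set $Y$, and a connected set $K\subseteq F\setminus Y$. A vector is *attainable* in $K$ if it is the trace on $Y$ of a vertex of $K$ after further local complementations at vertices of $K$.

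Complementing at $w\in K$ adds $\mathrm{tr}(w)$ to the traces of the neighbors of $w$ in $K$. This preserves the connectivity of $K$ and the span of its traces. In particular, the sum of the traces along an induced path $v_1\dots v_j$ is attainable: complement at $v_1,\dots,v_{j-1}$ in this order.

**Lemma 3.** *There is a constant $s$ such that, if $K$ has $Y$-rank greater than $s$, then its attainable vectors contain an affine subspace of dimension $d$.*

*Proof.* We first shrink $K$ until its traces are linearly independent, keeping it connected and keeping their span. Suppose the traces of a nonempty set $D\subseteq K$ sum to zero, and pick $v\in D$.

We may assume that $|N(v)\cap D|$ is even. Otherwise pick $w\in N(v)\cap D$, let $e=|N(w)\cap D|\bmod2$, and complement at $w$. Now the traces of $D$ sum to $e\cdot\mathrm{tr}(w)$, and $|N(v)\cap D|\equiv e\pmod 2$. If $e=1$, remove $w$ from $D$.

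If $K\setminus\{v\}$ is connected, discard $v$. Otherwise complement at $v$ and then discard it. The set remains connected, because neighbors of $v$ in different components become adjacent. In both cases the traces of $D\setminus\{v\}$ sum to $\mathrm{tr}(v)$, so the span is unchanged.

We end with a connected set of more than $s$ vertices whose traces are independent. For large $s$ it contains a large induced star, clique or path [11]. As is well known [23], each of these yields a star with $d$ leaves. For a clique, complement at one vertex. For a path $v_1v_2v_3v_4\dots$, pivot on $v_2v_3$ and discard $v_2$. This makes $v_3$ a leaf at $v_1$, and we continue with the path $v_1v_4\dots$.

The traces remain independent under these operations. By complementing at leaves, we can add any combination of their traces to the trace of the center. ∎

**Fact 7** ([12]). *A finite set of nonzero vectors in which every subset of rank $\rho$ has at most $\lambda\rho$ elements can be partitioned into $\lambda$ linearly independent sets.*

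**Lemma 4.** *Let $\lambda\ge2$ be an integer, and let $\Sigma$ be a finite set of vectors in which every subset of rank $\rho\ge1$ has at most $\lambda\rho$ elements. Let $\Gamma$ be the graph on $\Sigma\setminus\{0\}$ in which distinct $a,b$ are adjacent if $a+b\in\Sigma$. Then $\Gamma$ is $256\lambda^4$-degenerate.*

*Proof.* Suppose that a subgraph on $n$ vertices has minimum degree greater than $256\lambda^4$. By Fact 7 and averaging, it contains a linearly independent set $I$ and a set $U$ of at least $n/\lambda$ vertices, each having at least $256\lambda^3$ neighbors in $I$.

Form $B$ by keeping each element of $I$ independently with probability $1/(16\lambda^2)$. A vertex of $U$ has at least $16\lambda$ neighbors in $B$ in expectation. By Chebyshev's inequality, it has at most $2\lambda$ of them with probability at most $1/8$. By Markov's inequality, there is an outcome in which $|B|\le n/(4\lambda^2)$ and at least half of the vertices of $U$ have more than $2\lambda$ neighbors in $B$.

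These vertices have rank at least $n/(2\lambda^2)\ge2|B|$. Hence $|B|$ of them extend $B$ to a linearly independent set of size $2|B|$. This set spans more than $2\lambda|B|$ edges of $\Gamma$. The sums of the ends of these edges are distinct elements of $\Sigma$ in a space of dimension $2|B|$, a contradiction. ∎

The next lemma takes the place of the counting arguments for sparse graphs in [16, 22], whose greedy scheme it follows.

**Lemma 5.** *Consider a graph obtained from $G$ by local complementations, a nonempty set $Y$, and a family of connected, pairwise anticomplete subsets of $F\setminus Y$. One can discard at most $\nu(|Y|)$ members so that the remaining ones have $Y$-rank at most $s$ and have at most $|Y|\cdot\lambda(|Y|)^{O(1)}$ distinct trace sets.*

*Proof.* Write $\lambda=\lambda(|Y|)$. Process the members in any order. If a member has an attainable vector which has not been chosen yet, choose one such vector and discard the member. Let $\Sigma$ be the set of chosen vectors. It contains every attainable vector of every remaining member.

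Complementations inside one member do not change the edges incident with another. So $\Sigma$ is the trace set of an independent set in a single graph. Consequently, the projection of $\Sigma$ to any $Y'\subseteq Y$ has at most $\nu(|Y'|)$ elements. In particular, at most $\nu(|Y|)$ members are discarded. An affine subspace of dimension $d$ has a projection to $d$ coordinates which contains all $2^d$ vectors. Since $\nu(d)<2^d$, Lemma 3 shows that the remaining members have $Y$-rank at most $s$.

Let $\Lambda$ be the graph on $\Sigma$ in which two vectors are adjacent if they both lie in the trace set of some remaining member. We claim that $\Lambda$ is $\lambda^{O(1)}$-degenerate. Given $m\ge2$ of its vertices, choose a set $Y'$ of fewer than $m$ coordinates which distinguishes them. From now on take traces on $Y'$, and let $\Sigma'$ be the projection of $\Sigma$.

A space of dimension $\rho$ projects injectively to some $\rho$ coordinates. Thus $\Sigma'$ satisfies the hypothesis of Lemma 4. Let $\Gamma$ be the resulting graph.

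Take vertices $u,v$ in a remaining member, and an induced path $u=v_1,\dots,v_j=v$ inside it. Put $w_0=0$ and $w_i=\mathrm{tr}(v_1)+\dots+\mathrm{tr}(v_i)$. For $i<i'$, the vector $w_i+w_{i'}$ is a sum along a subpath, so it belongs to $\Sigma'$. Hence the nonzero $w_i$ form a clique of $\Gamma$. This clique has rank at most $s$, and so at most $2^s$ vertices. Its span contains $\mathrm{tr}(u)$ and $\mathrm{tr}(v)$.

The graph $\Gamma$ has at most $\lambda m$ vertices. By Lemma 4 it has at most $m\lambda^{O(1)}$ such cliques, and each accounts for at most $4^s$ pairs. So our $m$ vertices span at most $m\lambda^{O(1)}$ edges of $\Lambda$, which proves the claim.

Finally, each remaining trace set is a clique of size at most $2^s$ in $\Lambda$, and $\Lambda$ has at most $\lambda|Y|$ vertices. ∎

### 5.2 Separating the Regions of a Layout

For a node $x$ of a layout, let $L(x)$ be the set of leaves below it. A *region* is a set $L(x)$, or a set $L(x)\setminus L(y)$ where $y$ is a proper descendant of $x$. The cut-rank of a region is at most twice the width of the layout. The following is a form of the marking procedure used in [14, 22].

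**Lemma 6.** *Call some regions of a layout good, including all one-element regions. For some $N\ge0$, there are pairwise disjoint regions $B_1,\dots,B_N$ which are not good, and a partition of the leaves into at most $4N+2$ good regions. Both can be found in polynomial time, given a test for being good.*

*If $N\ge1$, then $\{B_1,\dots,B_N\}$ has a layout in which each inner node displays a set of the form $L(z)\cap(B_1\cup\dots\cup B_N)$.*

*Proof.* We may assume that there are at least two leaves. Process the nodes from the bottom up. Let $R(x)$ consist of the leaves below $x$ which are not below a marked proper descendant of $x$. Mark $x$ if it has two maximal marked proper descendants. Otherwise $R(x)$ is a region. If this region is not good, mark $x$ and list $R(x)$ among the $B_i$. Finally, mark the root.

If $x$ is unmarked, then $R(x)$ is a good region. Hence for marked $x$, the set $R(x)$ is a disjoint union of at most two good regions, supplied by its unmarked children. These sets partition the leaves. The nodes marked by the first rule are branching nodes in the tree formed by the marked nodes, so there are at most $N$ of them. At most $2N+1$ nodes are therefore marked.

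For the last statement, replace the part of the tree corresponding to each $B_i=L(x)\setminus L(y)$ by a node with two children, a leaf $B_i$ and the node $y$. If $B_i=L(x)$, make $x$ a leaf. Then delete the other leaves and suppress redundant nodes. ∎

To apply Lemma 5 we must make regions anticomplete. We achieve this for a constant fraction of them by sacrificing the others.

**Lemma 7.** *There are constants $\varepsilon>0$ and $h$ with the following property. Suppose that disjoint sets $Q_1,\dots,Q_N\subseteq F$ have a layout of width at most $2c$. Then there is a sequence of local complementations after which at least $\varepsilon N-1$ of these sets are pairwise anticomplete, and each of these contains at most $h$ of the vertices at which we complemented.*

*Proof.* We maintain a family of *active* sets, initially all of them. Cut-ranks are measured in the subgraph induced by their union $U$. We only complement at vertices of $U$ and deactivate sets, so no cut-rank increases. Put $w=4c$.

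Call a subfamily a *group* if it has more than $w$ members and its union has cut-rank at most $w$. We describe an operation which keeps one member of a group, deactivates the others, and ensures that the cut-rank of the kept member has decreased or is zero.

If some member has cut-rank zero, keep it. Otherwise choose in each member a vertex with a neighbor in $U$ outside that member. Let $O$ be the part of $U$ outside the group. The rows of the chosen vertices on $O$ are linearly dependent, so some nonempty set $D$ of them satisfies
$$\sum_{z\in D}A[z,O]=0.\tag{1}$$
Fix $x\in D$ and the member $Q$ containing it. We remove the other vertices $u$ from $D$ one at a time, maintaining (1).

- If $u$ has no neighbor in $O$, simply remove it.
- If $|N(u)\cap D|$ is odd, complement at $u$. This adds $A[u,O]$ to an odd number of the other rows in (1), so $u$ can be removed.
- Otherwise complement at a neighbor $v\in O$ of $u$. By (1), $v$ has an even number of neighbors in $D$, so (1) is preserved. An odd number of these neighbors differ from $u$, so $|N(u)\cap D|$ becomes odd. Continue as in the previous case.

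At the end $x$ has no neighbor in $O$. All complementations were at vertices of $U\setminus Q$, so they preserved the column space of $A[Q,U\setminus Q]$. This space contains a vector which is nonzero at $x$, while all columns indexed by $O$ now vanish at $x$. Deactivating the other members of the group thus decreases the cut-rank of $Q$. We used at most two complementations per deactivated set.

We now perform $2c$ rounds. In each round, apply Lemma 6 to the layout restricted to the $N'$ active sets, calling a region good if it has at most $w$ members. This gives at least $N'/(4w)-1/2$ disjoint groups. Deactivate the sets in no group, and apply the operation to each group in turn.

Initially each set has cut-rank at most $2c$. After the last round all active sets have cut-rank zero, so they are pairwise anticomplete. There are at least $\delta N-1$ of them, where $\delta=(4w)^{-2c}$. We complemented at most $2N$ times in total. With $h=4/\delta$, at most $\delta N/2$ sets contain more than $h$ of the vertices used. Take $\varepsilon=\delta/2$. ∎

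Fix a layout of $G[F]$ of width at most $c$, and put $\ell=2c+2h$. In the following definition, $A$ is the adjacency matrix of the original graph $G$.

**Definition 4.** For a region $Q$ and a set $T\subseteq Q$ with $|T|\le h$, let $V_{Q,T}$ be the span of the columns $A[Q,y]$ for $y\in(F\setminus Q)\cup T$ and of the unit vectors $e_t$ for $t\in T$. Its dimension is at most $\ell$.

The region $Q$ is *tame* if there are such a set $T$ and a symmetric $Q\times Q$ matrix $\Delta$ with columns in $V_{Q,T}$ satisfying the following condition. Every component of the graph on $Q$ defined by the off-diagonal entries of $A[Q,Q]+\Delta$ has $X$-rank at most $s+\ell$ in $G$. These components are the *atoms* of $Q$.

There are only polynomially many pairs $(T,\Delta)$, so tameness can be tested in polynomial time. One-element regions are tame.

**Lemma 8.** *In polynomial time, $F$ can be partitioned into $O(\nu(|X|)+1)$ tame regions.*

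*Proof.* Apply Lemma 6 with the tame regions as the good ones. It remains to bound the number $N$ of regions $B_i$. They have a layout of width at most $2c$, so Lemma 7 applies. Let $G^*$, with adjacency matrix $A^*$, be the resulting graph. Let $Q$ be one of the regions provided by Lemma 7, and let $T$ be the set of its vertices at which we complemented.

We claim that, throughout the sequence of complementations:

- for every $y\notin Q$, the current column $A'[Q,y]$ differs from $A[Q,y]$ by a vector of $V_{Q,T}$;
- off the diagonal, $A'[Q,Q]=A[Q,Q]+\Delta$ for a symmetric matrix $\Delta$ with columns in $V_{Q,T}$.

Suppose that this holds and we complement at $z\in(F\setminus Q)\cup T$. The column $p=A'[Q,z]$ lies in $V_{Q,T}$; for $z\in T$ the vector $e_z$ corrects the diagonal entry. The step adds multiples of $p$ to the outside columns and adds $pp^{\mathsf T}$ to $\Delta$. This proves the claim.

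It follows that the $X$-ranks of a subset of $Q$ in $G$ and in $G^*$ differ by at most $\ell$. If all components of $G^*[Q]$ had $X$-rank at most $s$ in $G^*$, then $Q$ would be tame. So each of the at least $\varepsilon N-1$ regions contains a component of $X$-rank greater than $s$ in $G^*$. These components are pairwise anticomplete. Lemma 5 with $Y=X$ gives $\varepsilon N-1\le\nu(|X|)$. ∎

### 5.3 Merging the Atoms

The number of atoms may be unbounded, and atoms from different regions may have to be merged. We first make almost all atoms anticomplete. The underlying principle, that a perturbation of small rank can be undone by few local complementations, is familiar from the theory of vertex-minors (see [6]).

**Theorem 9.** *Suppose that $\nu(d)<2^d$ for some $d$. There are constants $r$ and $a$ with the following property. Given $G\in\mathcal K$ and a modulator $X$ of size at most $k$, where $k\ge1$, one can in polynomial time partition $V(G)\setminus X$ into at most $m\cdot\lambda(m)^a$ sets of cut-rank at most $r$, where $m=a(k+\nu(k))$.*

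*Proof.* If $X=\emptyset$, one set suffices. Otherwise take the $n_0=O(\nu(k)+1)$ tame regions of Lemma 8. Obtain $M$ from $A[F,F]$ by replacing the diagonal block of each region by its matrix $\Delta$.

The matrix $M$ is symmetric and agrees with $A$ on all pairs of vertices from different atoms. The rows of one region have rank at most $\ell$ in $M$. Hence $M$ has rank at most $\ell n_0$, and each atom has cut-rank at most $r=s+2\ell$ in $G$.

We now perform local complementations and set some atoms aside. We maintain a symmetric matrix $M$, indexed by the vertices of the remaining atoms, which agrees with the current adjacency matrix between different atoms. While an edge $uv$ joins two remaining atoms, do the following.

- If $M_{uu}=1$, complement at $u$, add $M[\cdot,u]M[u,\cdot]$ to $M$, and set aside the atom of $u$. Proceed symmetrically if $M_{vv}=1$.
- Otherwise pivot on $uv$, add $M[\cdot,u]M[v,\cdot]+M[\cdot,v]M[u,\cdot]$ to $M$, and set aside both atoms.

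After each step, restrict $M$ to the remaining atoms. The formulas of Subsection 2.1 show that the invariant is preserved. The two updates are steps of Gaussian elimination and reduce the rank of $M$ by 1 and 2, respectively. So at most $\ell n_0$ atoms are set aside.

Let $G^*$ be the final graph and $U$ the union of the remaining atoms. Cut-ranks in $G^*$ and $G$ coincide. For each atom $B$ that was set aside, choose at most $r$ vertices of $B$ whose columns span all columns of $A^*[V(G)\setminus B,B]$. Let $Y$ consist of these vertices and $X$. Then $|Y|=O(k+\nu(k))$. Moreover, the cut-rank of any union of components of $G^*[U]$ equals its $Y$-rank in $G^*$.

Our partition has three kinds of parts:

1. the atoms that were set aside;
2. the components of $G^*[U]$ of $Y$-rank greater than $s$;
3. for each trace set of rank at most $s$ that occurs, the union of all components with that trace set.

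Each component of $G^*[U]$ lies in one atom and is anticomplete to the rest of that atom. Its cut-rank is therefore at most $r$. Parts of the third kind have cut-rank at most $s$. By Lemma 5, the number of parts is at most $\ell n_0+\nu(|Y|)+|Y|\cdot\lambda(|Y|)^{O(1)}$, which has the required form. ∎

## 6 Applications of Protrusion Partitions

Theorem 9 takes a modulator as input. For decision problems we can avoid computing one by using replacements which never increase $\pi_r$. Representatives chosen by means of a well-quasi-order also appear in [14, 16]. The order we need comes from the following fact about monomial ideals.

**Fact 8** ([24], together with Dickson's lemma). *Every family of upward closed subsets of $\mathbb N_0^m$ has finitely many inclusion-maximal members, and each member is contained in one of them.*

**Lemma 10.** *For every $r\ge1$ and every CMSO sentence $\varphi$, the problem $\mathrm{MC}_\varphi$ has a kernel with $O(\pi_r(G))$ vertices on all graphs.*

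*Proof.* Being an $r$-protrusion is CMSO-definable by Fact 4. Choose $q$ large enough to cover this property and $\varphi$. We consider graphs with $2^{2r}$ labels.

Fix a $(q+1)$-type, and let $\tau_1,\dots,\tau_m$ be the $q$-types realized by subsets in graphs of this type. For such a graph $L$, let $\mathcal M(L)$ consist of all $x\in\mathbb N_0^m$ such that $V(L)$ can be covered by a list of sets in which $x_i$ sets have type $\tau_i$. This set of vectors is upward closed. By Fact 8, the type has finitely many *representatives* such that each $\mathcal M(L)$ is contained in $\mathcal M(L')$ for some representative $L'$. Let $b\ge1$ bound the orders of the representatives of all types.

While there is a set $W$ of cut-rank at most $2r$ with $b<|W|\le2b$, replace it by a representative $L'$ of the same $(q+1)$-type with $\mathcal M(G[W])\subseteq\mathcal M(L')$. This rule is given by a finite table. Each application removes a vertex, so the process takes polynomial time. By Fact 3 it preserves the truth of $\varphi$.

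Let $Z_1,\dots,Z_p$ be $r$-protrusions covering $G$. By the choice of $L'$, there are sets $Z_i'$ covering $L'$ which have the same $q$-types as the sets $Z_i\cap W$. By Fact 3, the sets $(Z_i\setminus W)\cup Z'_i$ are $r$-protrusions, and they cover the new graph. So $\pi_r$ does not increase.

Suppose that the final graph has an $r$-protrusion $Z$ with more than $b$ vertices. A layout of the subgraph on $Z$ of width at most $r$ displays a set $W$ with $b<|W|\le2b$. Its cut-rank in the whole graph is at most $2r$, so the rule still applies, a contradiction. Hence the final graph has at most $b\cdot\pi_r(G)$ vertices. ∎

We can now state the main result.

**Theorem 11.** *Let $\mathcal K$ and $\mathcal H$ be hereditary classes, where $\mathcal H$ has bounded rank-width. Fix one of the bounds $O(k)$, $k^{1+o(1)}$ and $k^{O(1)}$, and call a function small if it obeys this bound. The following are equivalent.*

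1. *The local trace function $\nu$ is small.*
2. *There are a constant $r$ and a small function $g$ such that, for every $G\in\mathcal K$ and every modulator $X$ of size at most $k$, the set $V(G)\setminus X$ can be partitioned into at most $g(k)$ sets of cut-rank at most $r$.*
3. *The function $\sigma_q$ is small for every $q$.*

*If these conditions hold, then for every CMSO sentence $\varphi$ and every $t\ge1$, the problem $\mathrm{MC}_\varphi$ on $\mathcal K$ has a kernel whose number of vertices is a small function of $\mathrm{mod}_t(G)$. No modulator needs to be given.*

*If they fail for the bound $k^{O(1)}$, then $\sigma_q(k)\ge2^k$ for all $k$ and all $q\ge q_0$.*

*Proof.* (1)⇒(2). A small $\nu$ satisfies $\nu(d)<2^d$ for some $d$, so Theorem 9 applies. In the three cases, $\lambda(m)$ is $O(1)$, $m^{o(1)}$ and $m^{O(1)}$, respectively. Hence the bound of Theorem 9 is small.

(2)⇒(3). Replace the parts one after another by smallest labeled graphs of the same $q$-type, where we may assume $q\ge1$. By Fact 3, $\sigma_q(k)\le k+O(g(k))$.

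(3)⇒(1). This follows from Proposition 1.

For the kernel, let $W_1,\dots,W_k$ be $t$-protrusions whose union is a modulator, and let $F$ be the rest of $G$. In each $W_i$ choose at most $t$ vertices whose columns span the columns of $A[V(G)\setminus W_i,W_i]$. Let $X$ be the set of chosen vertices. Then $G[F\cup X]\in\mathcal K$, and $X$ is a modulator of this graph. Every subset of $F$ has the same cut-rank in $G[F\cup X]$ as in $G$. Condition (2) thus gives $\pi_{r'}(G)\le k+g(tk)$ for $r'=\max\{r,c,t\}$, and Lemma 10 applies.

Finally, suppose that $\nu(d)<2^d$ for some $d$. Then the traces counted by $\nu$ shatter no set of size $d$, so $\nu$ is polynomially bounded by the Sauer–Shelah lemma. If $\nu$ is not polynomially bounded, we therefore have $\nu(k)=2^k$ for all $k$, and Proposition 1 applies. ∎

The theorem has two limitations. First, its lower bound concerns kernels which preserve the type of the modulator, and it does not exclude ordinary kernels of a different nature. Second, the table in Lemma 10 is shown to exist, but we give no method for constructing it from $\varphi$.

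When a modulator is available, we can also treat optimization. For a formula $\varphi(Z)$, the problem $\mathrm{Opt}_\varphi$ asks for a set satisfying $\varphi$ whose size is at most (or at least) a given integer. We use the annotation technique of [13, 18]. In the annotated problem, the vertices are partitioned into blocks of constant size and every subset of a block has a weight. The size of a solution is replaced by the total weight of its intersections with the blocks.

**Theorem 12.** *Suppose that the conditions of Theorem 11 hold and that a modulator of size $k$ is given. Then $\mathrm{Opt}_\varphi$ on $\mathcal K$ has a bikernel into the annotated problem with $O(p)$ vertices and $O(p^2)$ bits, where $p$ is a small function of $k$.*

*Proof.* Theorem 9 partitions $V(G)$ into $p$ protrusions, counting the vertices of the modulator as singletons. Let $q$ cover $\varphi$. Replace each part by a block of constant size with the same $(q+1)$-type. Give each subset of the block the optimum size of a subset of the part with the same $q$-type. These data are computable by Facts 2 and 5, and the optimum is preserved by Fact 3.

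Let $n=|V(G)|$. The result has $O(p^2+p\log n)$ bits. If $\log n>p$, exhaustive search solves it in time $2^{O(p)}=n^{O(1)}$, and we output a trivial instance. ∎

### 6.1 Applications of Theorem 11

Our first application combines Theorems 2 and 11.

**Corollary 13.** *Let $\mathcal K$ exclude a vertex-minor and let $\mathcal H$ have bounded rank-width. For every CMSO sentence $\varphi$ and every $t\ge1$, the problem $\mathrm{MC}_\varphi$ has a linear kernel on $\mathcal K$ parameterized by $\mathrm{mod}_t$.*

Among classes closed under vertex-minors, this covers every class except that of all graphs. The exception is necessary as soon as $\mathcal H$ contains the edgeless graphs. Indeed, CNF satisfiability is MSO-definable on a standard incidence encoding whose vertex cover number is linear in the number of variables. It has no polynomial compression for this parameter unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [10].

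Next, suppose that $\mathcal K$ excludes a topological minor. Its graphs of bounded rank-width have bounded treewidth [20]. The protrusion decomposition of Kim et al. [22] then gives Condition (2) with a linear $g$. So the conclusion of Corollary 13 holds for these classes as well. This extends the kernel of [13] for forests on graphs of bounded degree.

Our last application is the dense counterpart of the treedepth theorems of [13, 16]. A class has *linear neighborhood complexity* if its graphs have $O(|Y|)$ traces on every nonempty vertex set $Y$. The hypothesis below holds for classes of bounded twin-width [4, 5] and of bounded expansion [28].

**Theorem 14.** *Suppose that every first-order transduction of $\mathcal K$ has linear neighborhood complexity and that $\mathcal H$ has bounded shrub-depth. Then the conditions of Theorem 11 hold with linear bounds.*

*Proof.* We verify Condition (2). Let $X$ be a modulator of size at most $k$, and let $F=V(G)\setminus X$. We use the description of bounded shrub-depth by SC-depth [17]. For a constant $e$, there are sets $Z_1,\dots,Z_e\subseteq F$ and nested partitions $\mathcal P_0=\{F\},\mathcal P_1,\dots,\mathcal P_e$, the last of which consists of singletons. The partition $\mathcal P_i$ consists of the components which remain after complementing, for each $j\le i$, the adjacency between vertices of $Z_j$ in a common member of $\mathcal P_{j-1}$.

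These components have bounded diameter [17]. Hence the partitions are first-order definable from the sets $Z_j$. Any union of members of $\mathcal P_i$ inside one member of $\mathcal P_{i-1}$ has cut-rank at most $e$ in $G[F]$.

We proceed level by level. Suppose that $O(k)$ members of $\mathcal P_{i-1}$, the *parents*, remain to be partitioned. Color each of their vertices by its parent and its trace on $X$. Process their children in $\mathcal P_i$ in any order. If possible, each child chooses two of its vertices, possibly equal, whose pair of colors has not been chosen before.

Mark the chosen vertices and one representative of each parent. A first-order transduction can then produce one vertex for each chosen pair. Its neighborhood records the two traces in two copies of $X$, and records the parent in a copy of the set of representatives.

By linear neighborhood complexity, only $O(k)$ pairs are chosen, and so there are $O(k)$ colors. Any $m$ colors are distinguished by $O(m)$ vertices of these copies, so only $O(m)$ chosen pairs lie among them. Thus the chosen pairs form a graph of bounded degeneracy on the colors.

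The color set of a child which chose no pair is a clique in this graph. Such sets have bounded size, and there are $O(k)$ of them. Grouping these children by color set gives $O(k)$ parts of bounded cut-rank. The other $O(k)$ children are passed to the next level. At level $e$ they are singletons. ∎

## 7 Conclusion

For hereditary classes and targets of bounded rank-width, the reach of type-preserving meta-kernelization is determined by neighborhood counts after local complementation. Sparsity is one way of bounding these counts, and excluding a vertex-minor is another. Whenever they are polynomially bounded, the modulator may also be assembled from sets of constant cut-rank and rank-width, and the kernel does not have to find it.

Several questions remain. It would be useful to describe the pairs with linear $\nu$ by explicit forbidden induced subgraphs, and to classify the classes closed under pivot-minors. One may also ask under which assumptions the exponential lower bound of Theorem 11 transfers to ordinary kernels. Finally, an efficient approximation of $\pi_r$ would make Lemma 10 constructive and remove the given modulator from Theorem 12.
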